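\documentclass[a4paper,10pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\con}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{\bf Type II vertex operators for the face models\\ of types $A$, $D$ and $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We bosonize the type I and type II vertex operators of elliptic face models of types $A$, $D$ and $E$, with one multiplet for each node of the Dynkin diagram. One closed formula covers all cases, including $E_8$. For the vector representation of $A_{n-1}$ it reduces to the formula of Furutsu, Kojima and Quano. We prove all three commutation relations, with explicit contours, for every real $r>1+h/2$, where $h$ is the Coxeter number.
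\end{abstract}

\section{Introduction}

In the vertex operator approach to solvable lattice models, type I operators compute local probabilities and type II operators create the particles \cite{JM}. For the RSOS model they were bosonized in \cite{LP} and \cite{MW}. For the $A^{(1)}_{n-1}$ face model \cite{JMO}, the type I operators were obtained in \cite{AJMP} and the type II operators by Furutsu, Kojima and Quano \cite{FKQ}; see also \cite{FHSY}.

Kojima and Konno \cite{KK} later derived these operators from an elliptic quantum group. There are similar formulae for $A^{(2)}_2$ \cite{HJKOS} and for the vector representation of $B^{(1)}_N$ \cite{KO}. Konno and Smirnov \cite{KS} treated the quivers of affine type $A$. They conjectured that in every type the intertwiners are screened vertex operators whose kernels are elliptic stable envelopes.

For a general simply laced algebra, the closest results are those of Aganagic, Frenkel and Okounkov \cite{AFO,AO,Ok}. For generic parameters they insert elliptic stable envelopes into correlators of the deformed $W$-algebra, and identify the monodromy with an elliptic $R$-matrix. This gives the braiding of one family of operators, with kernels characterized geometrically.

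In this paper we construct both families for every simply laced algebra and every fundamental module of its Yangian. The main result is Theorem \ref{thm:main}. To our knowledge, three things in it go beyond the works above.
\begin{itemize}
\item The operators are given in all these cases by one closed formula, (\ref{eq:VO}), which is a sum over paths in the module.
\item The formula and the relations hold in the parameter range of the type II operators, where no torus can serve as a contour. Integer values of $r$ are included.
\item The two families are proved to commute up to a scalar. In \cite{FKQ} this is inferred from the commutativity of the currents, but their contraction has poles, and one has to show that the residues cancel.
\end{itemize}
Our heights are generic, so the models are unrestricted. We do not discuss the restricted models, or the inversion and duality relations of the operators. Nor do we identify our kernels with stable envelopes, so the conjecture of \cite{KS} is not claimed.

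Several ideas are borrowed. The currents are those of the deformed $W$-algebra \cite{FR}. The elliptic shuffle product is due to Feigin and Odesskii \cite{FO}, and its sheaf version to Yang and Zhao \cite{YZ}. Defining $R$-matrices as changes of basis among weight functions follows \cite{TV,FRV}. Lemma \ref{lem:local} is a rational form of Negu\c{t}'s description of simple modules by residues \cite{N}. The use of acyclic line bundles in Proposition \ref{prop:exist} is modelled on \cite{Ok}. Sums over paths of a similar shape are known for Whittaker vectors \cite{DKT}.

Section 2 introduces the Boltzmann weights and the relations to be realized. Section 3 gives the operators and proves the relations within each type. Section 4 proves the relation between the two types.

\section{The face models and their vertex operators}

\subsection{Theta functions}

Let $\mathfrak g$ be a simple Lie algebra of type $A$, $D$ or $E$, with Coxeter number $h$. Fix real numbers $0<x<1$ and $r>1+h/2$. We treat the two types together by setting
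\begin{equation}\label{eq:types}
(\kappa,\delta)=(r,\tfrac12)\quad\mbox{for type I},\qquad
(\kappa,\delta)=(r-1,-\tfrac12)\quad\mbox{for type II}.
\end{equation}
In the proofs $\kappa$ stays fixed and $\delta$ is a complex variable. Put $z^c=x^{2cv}$, $p=x^{2\kappa}$, $q=x^{2\delta}$, $\varpi=\pi i/\log x$, and
\[
[v]=x^{v^2/\kappa-v}(z;p)(p/z;p)(p;p),\qquad (z;p)=\prod_{m\ge0}(1-zp^m).
\]
This odd function has simple zeros on $\Gamma=\kappa\Z+\varpi\Z$. Let $E=\mathbb C/\Gamma$. We call $\delta$ {\it generic} if it has infinite order in $E$. The connected open set
\[
\Delta=\{\delta\mid j\delta\notin\Gamma\ \mbox{ for }1\le j\le h\}
\]
contains the values (\ref{eq:types}).

A function has {\it multiplier} $\Lambda$ in $y$ if it has period $\kappa$ and gains the factor $e^{2\pi i\Lambda/\kappa}$ under $y\to y+\varpi$. An example is
\[
K(y,\Lambda)=\mbox{const}\cdot\frac{[y+\Lambda]}{[y][\Lambda]},\qquad \Res_{y=0}K(y,\Lambda)=1,
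\]
which also has period $\kappa$ in $\Lambda$. Suppose that $g$ is meromorphic, regular at $0$, and has multiplier $\Lambda\notin\Gamma$. The residue theorem on $E$ gives
\begin{equation}\label{eq:cauchy}
g(0)=\sum_{\text{poles of }g}\Res_y\, g(y)K(-y,\Lambda).
\end{equation}

\subsection{The weight lattice and the Yangian modules}

Let $\alpha_i$ be the simple roots, $a_{ij}=\langle\alpha_i,\alpha_j\rangle$, $\omega_k$ the fundamental weights, $P$ the weight lattice, and $Q_+=\sum_i\Z_{\ge0}\alpha_i$. The dynamical parameter $\lambda\in P\otimes\mathbb C$ enters through
\[
\Lambda(\gamma)=\delta\langle\gamma,\gamma\rangle-\langle\lambda,\gamma\rangle .
\]
We assume that $\langle\lambda,\gamma\rangle\notin\Gamma+2\delta\Z$ for all nonzero $\gamma\in Q_+$.

Let $V_k$ be the $k$-th fundamental module of the Yangian of $\mathfrak g$ with deformation parameter $2$, and let $w_+$ be its highest vector. We use the following facts \cite[Sections 1 and 3]{GW}. The module is irreducible and finite dimensional. The Drinfeld currents $e_i(s),f_i(s),\psi_i(s)$ act on it by rational functions. With the normalization
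\[
\psi_i(s)w_+=\Bigl(\frac{s+1}{s-1}\Bigr)^{\delta_{ik}}w_+,
\]
all their poles lie in $\{1,\dots,h-1\}$. Write $e_i[\varphi]=\sum\Res\varphi(s)e_i(s)$, and define $f_i[\varphi]$, $\psi_i[\varphi]$ in the same way. Then, for large $s$,
\begin{equation}\label{eq:Y}
[e_i[\varphi],f_j[\varphi']]=2\delta_{ij}\psi_i[\varphi\varphi'],\qquad
\psi_i(s)f_j[\varphi]=f_j\Bigl[\varphi(t)\frac{s-t-a_{ij}}{s-t+a_{ij}}\Bigr]\psi_i(s).
\end{equation}

\subsection{Weight functions}

Fix $\beta=\sum n_i\alpha_i\in Q_+$, and put $n=\sum n_i$ and $\beta!=\prod n_i!$. Take variables $v_1,\dots,v_n$, of which $n_i$ have colour $i$. Two variables are {\it adjacent} if their colours are joined in the Dynkin diagram. Take also spectral parameters $u_1,\dots,u_N$ with labels $k_1,\dots,k_N$. We regard $u_\nu$ as a frozen variable, adjacent to the variables of colour $k_\nu$ and to no others. Set
\[
\zeta(v,v')=\begin{cases}[v-v'+\delta]&\mbox{for adjacent variables},\\ [v-v'-2\delta]/[v-v']&\mbox{for variables of the same colour},\\ 1&\mbox{otherwise}.\end{cases}
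\]
For an ordering $\sigma$ of all the variables, $Z_\sigma$ is the product of the $\zeta(v,v')$ with $v$ before $v'$. For disjoint sets, $Z(A|B)$ is the product over $v\in A$, $v'\in B$.

A permutation $\sigma\in\mathfrak S_n$ gives the {\it standard} ordering $u_1,\dots,u_N,v_{\sigma(1)},\dots,v_{\sigma(n)}$. Its colours form a word $\bi=(i_1,\dots,i_n)$. We also write $Z_\bi$ for $Z_\sigma$, and put $\gamma_a=\alpha_{i_a}+\dots+\alpha_{i_n}$.

Let $\Sym$ be the sum over the group $\mathfrak S_\beta$ of colour preserving permutations. A {\it weight function} is an $\mathfrak S_\beta$-invariant entire function $F(v)$ with two properties.
\begin{itemize}
\item[(a)] For standard $\sigma$, the ratio $F/Z_\sigma$ has multiplier $\Lambda(\gamma_a)-\Lambda(\gamma_{a+1})$ in $v_{\sigma(a)}$.
\item[(b)] Locally on $X_\beta=E^n/\mathfrak S_\beta$, $F$ is a sum of terms $\Sym(\varphi Z_\sigma)$, with $\varphi$ holomorphic and $\sigma$ any ordering.
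\end{itemize}
The ratio $\zeta(v,v')/\zeta(v',v)$ has multiplier $-2\delta a_{ij}$ in $v$, where $a_{ij}$ is read as $-1$ for any adjacent pair. Hence (a) does not depend on $\sigma$. The two conditions define a coherent sheaf $\mathcal F_\beta$ on $X_\beta$. For $N=0$ we call it $\mathcal I_\beta$. The latter is invariant under a common translation of the variables.

Let $F''$ have frozen variables $u''$, parameter $\lambda$ and weight $\mu=\sum\omega_{k''_\nu}-\beta''$. Let $F'$ have frozen variables $u'$ and parameter $\lambda+2\delta\mu$. By the same multiplier computation, the shuffle product
\begin{equation}\label{eq:shuffle}
F'*F''=\sum_{A\sqcup B}F'(A)F''(B)\,Z(u',A\,|\,u'',B)
\end{equation}
is a weight function with parameter $\lambda$. This product is associative.

For the rest of this subsection, $\delta$ is generic and $u_\mu-u_\nu\notin\delta\Z+\Gamma$ for $\mu\ne\nu$. Put $L=\bigcup_\nu(u_\nu+\delta\Z)$. For a holomorphic germ $\varphi$ along $L^n$ define
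\[
\rho_\bi(F)[\varphi]=\Res_{t_n}\cdots\Res_{t_1}\frac{\varphi(t)F(t)}{Z_\bi(t)} .
\]
Each residue is summed over $L$, with the later variables in general position. Only finitely many points contribute. We write $\rho(F)$ for the family of all $\rho_\bi(F)$.

\begin{lem}\label{lem:chain}
A weight function is recovered from its residues by
\begin{equation}\label{eq:chain}
F(v)=\sum_{\sigma\in\mathfrak S_n}Z_\sigma(v)\,\rho_\bi(F)\Bigl[\prod_{a=1}^nK(y_a,\Lambda(\gamma_a))\Bigr],
\end{equation}
where the $y_a$ are defined by $v_{\sigma(a)}=t_a+y_1+\dots+y_a$.
\end{lem}

{\sl Proof}. Take $v$ in general position, and translate all $v_b$ by $y$ in $F/Z(u|v)$. The resulting function of $y$ has multiplier $\Lambda(\beta)$, and its poles occur when one variable, say $v_{\sigma(1)}+y$, lies in $L+\Gamma$. By (\ref{eq:cauchy}), $F/Z(u|v)$ is a sum over $\sigma(1)$ of integrals in $t_1$ around $L$. The kernel is $K(v_{\sigma(1)}-t_1,\Lambda(\gamma_1))$, and the other variables sit at $v'_b=v_b-v_{\sigma(1)}+t_1$.

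The factor $Z(t_1|v')$ equals $Z(v_{\sigma(1)}|\text{rest})$, so it can be taken outside the integral. What remains has multiplier $\Lambda(\gamma_2)$ under a common translation of $v'$. Its poles occur when one $v'_b$ is near $L+\Gamma$. We apply (\ref{eq:cauchy}) again, with larger circles around $L$, and continue. After $n$ steps we reach (\ref{eq:chain}). $\Box$

\begin{lem}\label{lem:vanish}
Let $F=F'*F''$, where the factors may be germs and $u_1$ belongs to $F'$. Let $\sigma$ be an ordering that begins with $u_1,t_1,\dots,t_m$. Only the terms of (\ref{eq:shuffle}) with $t_1,\dots,t_m\in A$ contribute to the residues of $\varphi F/Z_\sigma$ in $t_1,\dots,t_m$ on $u_1+\delta\Z$.
\end{lem}

{\sl Proof}. Let $t_a$ be the first of these variables that lies in $B$. The factors of $Z_\sigma$ joining $t_a$ to $u_1,t_1,\dots,t_{a-1}$ cancel against (\ref{eq:shuffle}). So the term has no pole in $t_a$ on $u_1+\delta\Z$. $\Box$

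\medskip
Now let $N=1$, with spectral parameter $u$ and label $k$. Orient the Dynkin diagram, together with the extra edge to $u$. Define $\zeta^0(s,s')$ as $\pm(s-s'+1)$ for an adjacent pair, the sign being given by the orientation, and as $(s-s'-2)/(s-s')$ for equal colours. Define $Z^0_\sigma$ accordingly, with $u$ placed at $s=0$. Then
\[
\frac{\zeta^0(s,s')}{\zeta^0(s',s)}=\frac{s-s'-a_{ij}}{s-s'+a_{ij}} .
\]
For $w\in V_k$ of weight $\omega_k-\beta$ we put
\begin{equation}\label{eq:rhow}
\rho^w_\bi[\varphi]=\Res_{s_n}\cdots\Res_{s_1}\,\langle w_+^*,e_{i_1}(s_1)\cdots e_{i_n}(s_n)w\rangle\,
\frac{Z^0_\bi(s)}{Z_\bi(u+\delta s)}\,\varphi(u+\delta s),
\end{equation}
where $w_+^*$ extracts the coefficient of $w_+$ and the residues are summed over $\{1,\dots,h-1\}$. The ratio $Z^0_\bi/Z_\bi$ is holomorphic and nonzero at these points for every $\delta\in\Delta$. Thus $\rho^w_\bi$ is a finite combination of derivatives at the points $t_a=u+\delta s_a$.

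\begin{lem}\label{lem:local}
The map $w\mapsto\rho^w$ is injective. Its image consists of the $\rho(F)$, where $F$ runs over the germs along $L^n$ that satisfy (b). It is spanned by the residues of the germs
\begin{equation}\label{eq:germ}
\Sym\Bigl(Z_\tau\prod_a\varphi_a(v_a)\Bigr),\qquad \tau=(v_n,\dots,v_1,u),
\end{equation}
where the colours are assigned in any order and each $\varphi_a$ is a germ at one point of $u+\delta\{1,\dots,h-1\}$.
\end{lem}

{\sl Proof}. Along $L^n$ the functions $\zeta$ and $\zeta^0$ differ by units, so we may work with $\zeta^0$. Only finite jets matter, so we may take $\varphi$ in (b) to be a product of polynomials in one variable. If an ordering does not end with $u$, the corresponding term is a shuffle product whose second factor contains a variable. By Lemma \ref{lem:vanish} its residues vanish.

For the remaining orderings, let $w=f_{j_n}[\varphi_n]\cdots f_{j_1}[\varphi_1]w_+$. We claim that
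\[
\langle w_+^*,e_{i_1}[\varphi'_1]\cdots e_{i_n}[\varphi'_n]w\rangle
=2^n\Res_{s_n}\cdots\Res_{s_1}\frac{\Sym(Z^0_\tau\prod\varphi_a)}{Z^0_\bi}\prod_a\varphi'_a(s_a).
\]
Move $e_{i_n}$ to the right by (\ref{eq:Y}). It combines with some $f_{j_a}$ to give $\psi_{i_n}(s_n)$, with $s_n$ on a large circle. This current then passes $f_{j_{a-1}},\dots,f_{j_1}$ and acts on $w_+$. It produces $\zeta^0(s_n,s')/\zeta^0(s',s_n)$ for exactly those $s'$ that follow the $a$-th variable in $\tau$. The claim follows by induction on $n$.

These vectors $w$ span the weight space, and they depend only on the germs of the $\varphi_a$ at $1,\dots,h-1$. Injectivity follows from the irreducibility of $V_k$. $\Box$

\begin{prop}\label{prop:exist}
For each $w\in V_k$ of weight $\omega_k-\beta$ there is a unique weight function $F_w$ with $\rho(F_w)=\rho^w$. It is given by (\ref{eq:chain}).
\end{prop}

{\sl Proof}. By Lemma \ref{lem:chain} only existence is at issue. For a local section $F$ of $\mathcal F_\beta$ and a word $\bi$ of length $m\le n$, consider the partial residues
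\[
R(v')=\Res_{t_m}\cdots\Res_{t_1}\frac{\varphi(t)F(t,v')}{Z_\bi(t)Z(u,t|v')} .
\]
Their poles lie on finitely many hyperplanes $v'_b=\mbox{const}$, and the polar parts are measured by the partial residues of length $m+1$. Let $\mathcal F^m$ be the subsheaf on which all those of length $m+1$ vanish. Then $0=\mathcal F^{-1}\subset\dots\subset\mathcal F^n=\mathcal F_\beta$, and $R$ is holomorphic for sections of $\mathcal F^m$. We claim that the residues of length $m$ give an isomorphism of sheaves of vector spaces
\begin{equation}\label{eq:gr}
\mathcal F^m/\mathcal F^{m-1}\cong\bigoplus_{\beta',\,t}V_{k,t}\otimes(\iota_t)_*\mathcal I_{\beta-\beta'} .
\end{equation}
Here $\beta'$ has height $m$ and $t\in X_{\beta'}$. The space $V_{k,t}$ consists of the functionals of Lemma \ref{lem:local} supported at $t$, and the embedding $\iota_t$ adjoins $t$ to $v'$.

Outside finitely many hyperplanes $v'_b=\mbox{const}$, the factors $\zeta$ joining $v'$ to $(u,t)$ are units. There (b) and Lemma \ref{lem:local} show that the residues lie in the right side of (\ref{eq:gr}). At a point of these hyperplanes, write $R(v')$ as the mean of $R(v'+y)$ over a small circle in $y$. By translation invariance, each $R(\cdot+y)$ has its germ in the stalk of $\mathcal I_{\beta-\beta'}$. By Krull's theorem, membership in the stalk amounts to linear conditions on finite jets. So it also holds for the mean.

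Conversely, take a germ $F'$ at $t$ satisfying (b), and a germ $S$ of $\mathcal I_{\beta-\beta'}$. By Lemma \ref{lem:vanish}, $F'*S$ lies in $\mathcal F^m$ and has residue $\rho(F')\otimes S$. This proves (\ref{eq:gr}).

Now let $\gamma\ne0$. Pull $\mathcal I_\gamma$ back to a power of $E$, and use the coordinates $v_1$ and $v_b-v_1$. By translation invariance, the pull-back is the exterior product of a coherent sheaf with the line bundle on $E$ of multiplier $\Lambda(\gamma)$. This bundle is nontrivial of degree zero, so the pull-back has no cohomology by the K\"unneth formula. The same holds for $\mathcal I_\gamma$, which is a direct summand of the direct image of its pull-back.

Hence $H^1(X_\beta,\mathcal F^{n-1})=0$. The global sections of $\mathcal F_\beta$ therefore map onto $\mathcal F^n/\mathcal F^{n-1}$, which is the space of all $\rho^w$. $\Box$

\begin{prop}\label{prop:basis}
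The map $\mathsf F_{k_1\cdots k_N}:w_1\otimes\dots\otimes w_N\mapsto F_{w_1}*\dots*F_{w_N}$ is an isomorphism from each weight space of $V_{k_1}\otimes\dots\otimes V_{k_N}$ onto the corresponding space of weight functions.
\end{prop}

{\sl Proof}. Divide a weight function $F$ by the $Z$ of the ordering $u_1,t^{(1)},u_2,t^{(2)},\dots$, and take the residues of the group $t^{(\nu)}$ on $u_\nu+\delta\Z$. The factors $\zeta$ joining different groups are units. These residues therefore determine $\rho(F)$, and so $F$ itself. By (b) and Lemma \ref{lem:local} they form an element $T(F)$ of the tensor product. Thus $T$ is injective.

Let $F$ be the product above, with $w_\nu$ of weight $\omega_{k_\nu}-\beta_\nu$. By Lemma \ref{lem:vanish}, a component of $T(F)$ of degree $(\beta'_1,\beta'_2,\dots)$ vanishes unless $\beta'_1\le\beta_1$. In case of equality it vanishes unless $\beta'_2\le\beta_2$, and so on. The component of degree $(\beta_1,\dots,\beta_N)$ is $w_1\otimes\dots\otimes w_N$. Hence $T\mathsf F$ is unitriangular, and both maps are bijective. $\Box$

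\subsection{The Boltzmann weights}

Define $W_{kl}:V_k\otimes V_l\to V_l\otimes V_k$ by
\begin{equation}\label{eq:W}
W_{kl}(u_1-u_2|\lambda)=\mathsf F_{lk}(u_2,u_1)^{-1}\,\mathsf F_{kl}(u_1,u_2).
\end{equation}
Its block from the weights $(\mu_1,\mu_2)$ to $(\mu'_2,\mu'_1)$ is the Boltzmann weight of a face with heights $a$, $a+\mu_2$, $a+\mu_1+\mu_2$, $a+\mu'_1$, where $a=\lambda/2\delta$.

The maps $T$ for the two orders of $u_1,u_2$ differ only in that the test function is multiplied by
\[
Z(u_1,t^{(1)}|u_2,t^{(2)})\big/Z(u_2,t^{(2)}|u_1,t^{(1)}).
\]
So $W_{kl}$ is a product of this block diagonal factor with one unitriangular matrix and the inverse of another. Their entries are residues of explicit theta functions at points of $u_\nu+\delta\{1,\dots,h-1\}$. For $u_1-u_2$ in general position they are holomorphic in $\delta\in\Delta$, away from the poles $\Lambda(\gamma)\in\Gamma$. The same is true of $F_w$, because the apparent poles of (\ref{eq:chain}) in $v$ cancel for a dense set of $\delta$.

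We may thus specialize to (\ref{eq:types}), which defines $W^I$ and $W^{II}$. By (\ref{eq:W}), $W_{lk}(-u|\lambda)W_{kl}(u|\lambda)=1$. Reversing a triple shuffle product in two ways and using Proposition \ref{prop:basis}, we get the face Yang--Baxter equation
\begin{multline*}
W^{(12)}_{lm}(u_{23}|\lambda')\,W^{(23)}_{km}(u_{13}|\lambda)\,W^{(12)}_{kl}(u_{12}|\lambda')\\
=W^{(23)}_{kl}(u_{12}|\lambda)\,W^{(12)}_{km}(u_{13}|\lambda')\,W^{(23)}_{lm}(u_{23}|\lambda).
\end{multline*}
Here $u_{\mu\nu}=u_\mu-u_\nu$, and $\lambda'$ is $\lambda$ plus $2\delta$ times the weight in the third factor.

\subsection{Commutation relations}

We look for operators $\Phi_w(u)$ and $\Psi^*_w(u)$, linear in $w\in V_k$, such that for $w_1\in V_k$ and $w_2\in V_l$
\begin{align}
\Phi_{w_1}(u_1)\Phi_{w_2}(u_2)&=R_{kl}(u_{12})\sum\Phi_{w'_2}(u_2)\Phi_{w'_1}(u_1),\label{eq:I}\\
\Psi^*_{w_1}(u_1)\Psi^*_{w_2}(u_2)&=S_{kl}(u_{12})\sum\Psi^*_{w'_2}(u_2)\Psi^*_{w'_1}(u_1),\label{eq:II}\\
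\Phi_{w_1}(u_1)\Psi^*_{w_2}(u_2)&=\chi_{kl}(u_{12})\,\Psi^*_{w_2}(u_2)\Phi_{w_1}(u_1).\label{eq:mixed}
\end{align}
The tensor $\sum w'_2\otimes w'_1$ is the image of $w_1\otimes w_2$ under $W^I_{kl}(u_{12}|\lambda)$ in (\ref{eq:I}), and under $W^{II}_{kl}(u_{12}|\lambda)$ in (\ref{eq:II}). The parameter $\lambda$ is that of the initial state. The scalars are given in Section 3.2.

\section{Bosonization of the vertex operators}

\subsection{Bosons}

Put $[m]_x=(x^m-x^{-m})/(x-x^{-1})$ and $C_{ij}(m)=[a_{ij}m]_x/[m]_x$. For $m\neq0$ take bosons with
\[
[b_{i,m},b_{j,m'}]=m\,C_{ij}(m)\frac{[(r-1)m]_x}{[rm]_x}\,\delta_{m+m',0},
\]
and set
\[
b^*_{j,m}=(-1)^m\frac{[rm]_x}{[(r-1)m]_x}\,b_{j,m},\qquad \tilde b_{k,m}=\sum_jC(m)^{-1}_{kj}\,b_{j,m}.
\]
Define $\tilde b^*_{k,m}$ from $b^*_{j,m}$ in the same way.

The bosons act on Fock spaces $\mathcal H_\theta$, labelled by a momentum $\theta\in P\otimes\mathbb C$. We assume that
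\begin{equation}\label{eq:generic}
\langle\theta,\gamma\rangle\notin\Z+r\Z+\varpi\Z\qquad(0\ne\gamma\in Q_+).
\end{equation}
Put $\lambda=\theta$ for type I and $\lambda=-\theta$ for type II. For $\gamma\in P$, the zero mode $U_\gamma(v)$ of either type changes $\lambda$ into $\lambda'=\lambda-(\kappa-2\delta)\gamma$, and multiplies by $z^{-\langle\lambda+\lambda',\gamma\rangle/2\kappa}$.

\subsection{Basic operators}

The currents of type I are
\[
\xi_j(v)=U_{-\alpha_j}(v):\!\exp\Bigl(\sum_{m\ne0}\frac{b_{j,m}}{m}z^{-m}\Bigr)\!:,\qquad
\eta_k(v)=U_{\omega_k}(v):\!\exp\Bigl(-\sum_{m\ne0}\frac{\tilde b_{k,m}}{m}z^{-m}\Bigr)\!:.
\]
The currents $\xi^*_j,\eta^*_k$ of type II are obtained by using the type II zero modes and replacing $b,\tilde b$ by $-b^*,-\tilde b^*$. In a normally ordered product, all zero modes are evaluated on the initial momentum. We denote by $\con{A(v_1)B(v_2)}$ the scalar produced by normal ordering.

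For currents of the same type, the adjacent pairs are $\xi_i\xi_j$ with $a_{ij}=-1$, $\xi_k\eta_k$ and $\eta_k\xi_k$. The contractions of an adjacent pair and of $\xi_j\xi_j$ are, respectively,
\begin{equation}\label{eq:ope}
z_1^{2\delta/\kappa-1}\frac{(pq^{-1}z_2/z_1;p)}{(qz_2/z_1;p)},\qquad
z_1^{2-4\delta/\kappa}\Bigl(1-\frac{z_2}{z_1}\Bigr)\frac{(q^2z_2/z_1;p)}{(pq^{-2}z_2/z_1;p)} .
\end{equation}
Each becomes symmetric in $v_1,v_2$ when divided by $\zeta(v_1,v_2)$. Modulo $\varpi$, their poles are at
\begin{equation}\label{eq:poles}
v_2-v_1\in-\delta-\kappa\Z_{\ge0}\qquad\mbox{and}\qquad v_2-v_1\in2\delta-\kappa\Z_{>0}.
\end{equation}
For currents of different types, in either order, the corresponding contractions are
\begin{equation}\label{eq:cross}
z_1+z_2,\qquad \frac1{(z_1+xz_2)(z_1+x^{-1}z_2)} .
\end{equation}
All other contractions involving a $\xi$ or a $\xi^*$ are equal to $1$.

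Finally, the contraction of two currents $\eta$ with labels $k,l$ is
\[
z_1^{c_0\langle\omega_k,\omega_l\rangle}\exp\Bigl(-\sum_{m>0}\frac{c_m}{m}\,C(m)^{-1}_{kl}\,(z_2/z_1)^m\Bigr).
\]
For $\eta\eta$ we have $c_0=(r-1)/r$ and $c_m=[(r-1)m]_x/[rm]_x$. For $\eta^*\eta^*$ we take the reciprocals, and for a mixed pair $c_m=-(-1)^m$ for all $m\ge0$. Since $C(m)^{-1}$ is a convergent power series in $x^m$ with integer coefficients, these functions are meromorphic infinite products. We put
\[
R_{kl}(u_{12})=\frac{\con{\eta_k(u_1)\eta_l(u_2)}}{\con{\eta_l(u_2)\eta_k(u_1)}} .
\]
The scalar $S_{kl}$ is the same ratio for $\eta^*_k,\eta^*_l$, and $\chi_{kl}$ is the ratio for $\eta_k,\eta^*_l$.

\subsection{Type I and type II vertex operators}

For $w\in V_k$ of weight $\omega_k-\beta$ define
\begin{multline}\label{eq:VO}
\Psi^*_w(u)=\frac1{\beta!}\sum_{\sigma\in\mathfrak S_n}\rho^w_\bi\Bigl[\int\prod_{a=1}^n dy_a\,K(y_a,\Lambda(\gamma_a))\\
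\times\eta^*_k(u)\,\xi^*_{i_1}(t_1+y_1)\cdots\xi^*_{i_n}(t_n+y_1+\dots+y_n)\Bigr],
\end{multline}
with the type II values of $\kappa,\delta,\lambda$. The operator $\Phi_w(u)$ is defined by the same formula with the type I values and currents. The product of currents is read as the normally ordered product times the contractions.

The $y_a$-integral means
\begin{equation}\label{eq:contour}
\int dy\,K(y,\Lambda)\varphi(y)=\sum_{m=m_a}^{M}\varphi(m\kappa)+\oint_{\re y=(M+\frac12)\kappa}\frac{dy}{2\pi i}\,K(y,\Lambda)\varphi(y).
\end{equation}
Here $M$ is any large integer. The symbol $\oint$ denotes the integral over one period $\varpi$, oriented so that poles to the right count positively. In the term of (\ref{eq:rhow}) at the point $s$, we set $m_a=0$ if $a=1$ or if $(s_a,\sigma(a))>(s_{a-1},\sigma(a-1))$ lexicographically. Otherwise $m_a=1$.

\begin{thm}\label{thm:main}
Let $\mathfrak g$ be of type $A$, $D$ or $E$, let $r>1+h/2$, and assume (\ref{eq:generic}). For every node $k$ and every $w\in V_k$, the operators $\Phi_w(u)$ and $\Psi^*_w(u)$ have finite matrix elements. The matrix elements of a product of two of them converge for large $\re(u_2-u_1)$ and continue meromorphically. They satisfy (\ref{eq:I}), (\ref{eq:II}) and (\ref{eq:mixed}).
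\end{thm}

The formula simplifies when $\omega_k$ is minuscule. This covers every node of $A_{n-1}$, the vector and spinor nodes of $D_n$, and the modules of dimensions $27$ and $56$ of $E_6$ and $E_7$. The weight spaces are then lines, so $e_i(s)$ has a single simple pole on each of them. Only the words describing a path from $\omega_k$ down to $\mu=\omega_k-\beta$ contribute.

Before the $a$-th step of a path, $\psi_{i_a}(s)$ has the eigenvalue $1+2/(s-s_a)$. Comparing its $s^{-2}$ term with (\ref{eq:Y}) gives
\[
s_a=1-\sum_{b<a}a_{i_ai_b}s_b .
\]
Any two paths are related by exchanging neighbouring letters with $a_{ij}=0$ \cite{St}, so all have the same coefficient in (\ref{eq:rhow}). After rescaling $w$ we obtain
\begin{equation}\label{eq:min}
\Psi^*_\mu(u)=\sum_{\text{paths}}\int\prod_a dy_a\,K\bigl(y_a,\langle\theta,\gamma_a\rangle-\tfrac12\langle\gamma_a,\gamma_a\rangle\bigr)\,
\eta^*_k(u)\,\xi^*_{i_1}(v_1)\cdots\xi^*_{i_n}(v_n).
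\end{equation}
Here $v_a=u-s_a/2+y_1+\dots+y_a$, and for $a>1$ we have $m_a=0$ exactly when $(s_a,i_a)>(s_{a-1},i_{a-1})$.

For the vector representation of $A_{n-1}$ there is one path, and $s_a=a$. After multiplication by the denominators $[\Lambda(\gamma_a)]$ and a constant, (\ref{eq:min}) is the operator of \cite{FKQ}, with the same contour. Our $\theta$ is the $\pi$ of that paper.

\subsection{Proof of the relations within one type}

We work with one type and let $\delta$ vary. For an ordering $\sigma$, let $\mathcal M_\sigma$ be the product of the contractions (\ref{eq:ope}) in that order, multiplied by
\[
g(z)\prod_a z_a^{(\langle\lambda,\alpha_{i_a}\rangle+\kappa-2\delta)/\kappa}.
\]
Here $i_a$ is the colour of $z_a$, and $g$ is an $\mathfrak S_\beta$-invariant Laurent polynomial. Every matrix element of an ordered product of currents has this form, up to the zero modes and the mutual contraction of the $\eta$'s. We keep $g$ fixed as $\delta$ varies.

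The function $\Omega=\mathcal M_\sigma/Z_\sigma$ does not depend on $\sigma$. Condition (a) makes $\Omega F$ periodic under $\varpi$ in every variable. In the {\it torus region} $0<\re\delta<\kappa/2$, $|\re u_\nu|<\re\delta$, the function $\Omega F$ is holomorphic near $\re v_a=0$. We put
\[
J(F)=\frac1{\beta!}\oint_{\re v_a=0}\prod_a\frac{dv_a}{2\pi i}\,\Omega F .
\]

\begin{lem}\label{lem:cont}
For $F=F_{w_1}*\dots*F_{w_N}$, the integral $J(F)$ continues to a meromorphic function of $(u,\delta,\lambda)$. For $N=1$ the continuation is given by (\ref{eq:VO}). It is holomorphic for $\delta\in\Delta$, away from the poles $\Lambda(\gamma)\in\Gamma$.
\end{lem}

{\sl Proof}. Start at a base point of the torus region where $\delta$ and the $u_\nu$ are small, real and in general position. Move the contours to $\re v_a=\epsilon_a$, with very small $\epsilon_1>\dots>\epsilon_n$, and insert (\ref{eq:chain}). No pole of a kernel $K$ lies on the contour, so each term can be integrated separately. In the variables $y_a$, its integrand is $\mathcal M_\sigma\prod K(y_a,\Lambda(\gamma_a))$.

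Move each $y_a$ to the line $\re y_a=(M+\frac12)\kappa$. This does not decrease the real part of any later variable relative to an earlier one. Hence no pole (\ref{eq:poles}) is met, and $\mathcal M_\sigma$ is regular at all the points where residues are taken. We cross only the poles $y_a=m\kappa$ with $m_a\le m\le M$, where $m_a=0$ if the initial line has $\re y_a<0$, and $m_a=1$ otherwise. For $N=1$ this is the rule in (\ref{eq:contour}).

We obtain finitely many terms, in which each $y_a$ is either fixed or integrated. Let $(u,\delta)$ range over a compact set, and take $M$ large. A contraction between two variables separated by an integrated $y_a$ is then holomorphic on the contour. Every other contraction is evaluated at $t_b-t_a+m\kappa$ or $t_b-u_\nu+m\kappa$, and is meromorphic. The functional $\rho_\bi(F)$ takes finitely many derivatives, with meromorphic coefficients. This gives the continuation.

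For $N=1$ the arguments of these last contractions are $j\delta+m\kappa$, where $|j|\le h-2$ for two $\xi$'s and $1\le j\le h-1$ for $\eta\xi$. Such an argument meets (\ref{eq:poles}) only if $j'\delta\in\Gamma$ for some $|j'|\le h$. The case $j'=0$ would give a pole at the base point, which we have excluded. So there is no pole in $\Delta$. $\Box$

\medskip
{\sl Proof of (\ref{eq:I}) and (\ref{eq:II})}. Omit the contraction of the two $\eta$'s. Let $J_{12}$ be obtained by applying the prescription (\ref{eq:VO}) for $w_1$ and for $w_2$ to the product of all the currents. For $\delta$ in a compact subset of $\Delta$, the contours stay within a bounded distance of $u_1$ and $u_2$. For large $\re(u_2-u_1)$, the contractions between the two groups are therefore given by convergent series on the contours. So $J_{12}$ is holomorphic in $(u,\delta)$ there, apart from the poles $\Lambda(\gamma)\in\Gamma$. At the values (\ref{eq:types}) it is the convergent sum over intermediate states.

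The left operator sees the parameter $\lambda-(\kappa-2\delta)\mu$, where $\mu$ is the weight of $w_2$. Since $K$ is periodic in $\Lambda$, this may be replaced by $\lambda+2\delta\mu$ in its kernel.

If $0<\re\delta<\kappa/2$, Lemma \ref{lem:cont} writes $J_{12}$ as an integral over the two tori $\re v=\re u_1$ and $\re v=\re u_2$. By (\ref{eq:poles}) we can bring $u_1$ and $u_2$ close together and merge the tori. Symmetrizing the integrand gives
\[
J_{12}=J(F_{w_1}*F_{w_2}).
\]
By analytic continuation this holds for all $\delta\in\Delta$. In particular, no value (\ref{eq:types}) is a polar hyperplane of the right side, so $J_{12}$ is meromorphic in $u$ at these values.

By (\ref{eq:W}) we have $F_{w_1}*F_{w_2}=\sum F_{w'_2}*F_{w'_1}$. Apply $J$ in the torus region, continue to (\ref{eq:types}), and restore the contractions of the $\eta$'s. This gives (\ref{eq:I}) and (\ref{eq:II}). $\Box$

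\section{Commutation of the two types}

The following theorem implies (\ref{eq:mixed}), and completes the proof of Theorem \ref{thm:main}.

\begin{thm}\label{thm:mixed}
For $w\in V_k$ and $w'\in V_l$,
\[
\frac{\Phi_w(u)\Psi^*_{w'}(u')}{\con{\eta_k(u)\eta^*_l(u')}}=\frac{\Psi^*_{w'}(u')\Phi_w(u)}{\con{\eta^*_l(u')\eta_k(u)}} .
\]
Each matrix element is a Laurent polynomial in $z=x^{2u}$ and $z'=x^{2u'}$, multiplied by powers of $z$ and $z'$.
\end{thm}

The two sides are series in $z'/z$ and in $z/z'$. By (\ref{eq:VO}), their coefficients are continuous in $r$ and meromorphic in $\theta$. We may therefore assume that $r$ is irrational, so that $\delta$ is generic for both types.

Let $O$ be a product of currents, or of their derivatives, and let $\varphi$ be a germ at a point $t$. Define
\begin{align*}
Q^*_j[\varphi]\,O&=\sum_{m\in\Z}\ \Res_{v=t+m(r-1)}\varphi(v-m(r-1))\,\xi^*_j(v)\,O,\\
Q_j[\varphi]\,O&=\sum_{m\in\Z}\ \Res_{v=t-mr}\varphi(v+mr)\,O\,\xi_j(v).
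\end{align*}
Mixed contractions are read as the rational functions (\ref{eq:cross}). We give the $m$-th term the degree $m\alpha_j$.

In a composition of these operations, each degree receives finitely many terms. Indeed, by (\ref{eq:poles}), a pole caused by an earlier current of the same type occurs only when $m$ is at least the index of that current, up to a fixed constant. Since $r$ is irrational, the poles (\ref{eq:cross}) can join two given orbits only for finitely many pairs of indices. So all the indices are bounded below.

\begin{lem}\label{lem:series}
The operator $\Psi^*_{w'}(u')$ is a linear combination of series
\[
Q^*_{j_n}[\varphi_n]\cdots Q^*_{j_1}[\varphi_1]\,\eta^*_l(u'),
\]
with germs at points of $u'+\frac12\Z$. The operator $\Phi_w(u)$ is a linear combination of series
\[
Q_{j_n}[\varphi_n]\cdots Q_{j_1}[\varphi_1]\,\eta_k(u),
\]
with germs at points of $u+\frac12\Z$ and coefficients invariant under $\theta\to\theta+rP$. Each matrix element converges absolutely when all $\re\langle\theta,\alpha_i\rangle$ are sufficiently negative.
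\end{lem}

{\sl Proof}. Consider (\ref{eq:VO}) for either type. On the contours, the contractions and $g$ grow at most exponentially in the $\re v_a$, at a rate independent of $\lambda$. If all $\re\langle\lambda,\alpha_i\rangle$ are large, the zero modes dominate this growth. We may then let $M\to\infty$, and the terms containing an integral tend to zero.

What remains is an absolutely convergent sum over points $v_a=u+s_a\delta+\bar m_a\kappa$, with $1\le s_a\le h-1$ and $\bar m_a\ge0$. By the rule for $m_a$, each point occurs for exactly one $\sigma$, namely the one that sorts the triples $(\bar m_a,s_a,a)$ lexicographically.

By Lemma \ref{lem:local} we may assume that $\rho^w$ comes from a germ (\ref{eq:germ}). Extend its factors $\varphi_a$ with period $\kappa$. The contribution of a point is then $1/\beta!$ times the iterated residue of $\Sym(\mathcal M_\tau\prod\varphi_a)$, taken in the lexicographic order.

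By (\ref{eq:poles}), the function $\mathcal M_\tau$ has a pole joining $v_a$ and $v_b$, with $a<b$, only where
\[
v_b-v_a\in\delta+\kappa\Z_{\ge0}\qquad\mbox{or}\qquad v_b-v_a\in-2\delta+\kappa\Z_{>0}.
\]
In both cases $v_b$ is also later than $v_a$ lexicographically. An iterated residue is an integral over a small torus with increasing radii. The tori for the lexicographic order and for the order $v_1,\dots,v_n$ are thus homotopic in the complement of the poles. All $\beta!$ terms of $\Sym$ give the same sum, and for type II it is the series of the lemma.

The type I parameters lie in the torus region, so the matrix elements of $\Phi_w$ are the integrals $J(F_w)$. The reflection $v\to2u-v$ reverses all orderings, in $Z_\sigma$ and in $\mathcal M_\sigma$. It replaces $\lambda$ by the negative of its outgoing value. Hence $F_w(2u-v)$ is a weight function for the new parameter. By Lemma \ref{lem:local} and Proposition \ref{prop:exist} it equals some $F_{\tilde w}$, where $\tilde w$ is meromorphic and $rP$-periodic in $\theta$. Apply the preceding argument to $F_{\tilde w}$ and reflect back. $\Box$

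\begin{lem}\label{lem:QQ}
The operations $Q_i[\varphi]$ and $Q^*_j[\varphi']$ commute in each degree.
\end{lem}

{\sl Proof}. The residues in $v$ and $v'$ commute unless a pole (\ref{eq:cross}) passes through the point. This requires $i=j$ and $v-v'=\varpi'\pm\frac12$, where $\varpi'$ is an odd multiple of $\varpi/2$. At such a point their commutator is the residue in $v'$ of the residue along that pole. Put
\[
H_\pm(v')=\Res_{v=v'+\varpi'\pm1/2}\xi_j(v)\xi^*_j(v').
\]
We claim that
\begin{equation}\label{eq:H}
H_+(v'+r-1)=-H_-(v').
\end{equation}
Write $z'=x^{2v'}$. Since $[rm]_x=x^{\mp m}[(r-1)m]_x+x^{\pm(r-1)m}[m]_x$, the exponent in $H_\pm(v')$ is
\[
-\sum_{m\ne0}\frac{b_{j,m}}{m}\,\frac{[m]_x}{[(r-1)m]_x}\,\bigl(-x^{\mp(r-1)}z'\bigr)^{-m}.
\]
So the oscillator parts of the two sides agree. From the right side to the left side, $v$ increases by $r$ and $v'$ by $r-1$. This multiplies the zero modes by $x^{4r-2}$, and the residue of (\ref{eq:cross}) by $-x^{2-4r}$. Thus (\ref{eq:H}) holds.

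Every current in $O$ commutes with one of $\xi_j,\xi^*_j$ as a meromorphic function. Its contraction with the pair is therefore a contraction with $H_\pm$, and (\ref{eq:H}) remains valid in the presence of $O$.

The shift $(v,v')\to(v+r,v'+r-1)$ matches the points on the lower pole with those on the upper pole. It preserves the degree and the periodic extensions of $\varphi,\varphi'$. By (\ref{eq:H}) the matched terms cancel. $\Box$

\medskip
{\sl Proof of Theorem \ref{thm:mixed}}. Take one series of each kind from Lemma \ref{lem:series}. The periodic coefficients of $\Phi_w$ commute with $\Psi^*_{w'}$, which shifts $\theta$ by an element of $rP$. So it suffices to treat
\[
X=Q_n\cdots Q_1\,Q^*_{n'}\cdots Q^*_1\,O,\qquad O=\ :\!\eta_k(u)\eta^*_l(u')\!:,
\]
with $u-u'$ in general position. Let $X_d$ be a matrix element of the part of degree $d$. Up to powers of $z$ and $z'$ independent of $d$, it is a rational function. Its expansions in $z'/z$ and in $z/z'$ are the contributions of degree $d$ to the two sides of the theorem. We show that $X_d$ has no pole.

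Fix $u'$ and a value $u_0$. Let $t_a$ be the point of the germ in $Q_a$, and let $t^0_a$ be its position when $u=u_0$. Define $\tilde Q_a$ by replacing each residue in $Q_a$ by the integral over a circle of radius $\epsilon_a$ about $t^0_a-mr$, where
\[
|u-u_0|\ll\epsilon_1\ll\dots\ll\epsilon_n\ll1 .
\]
No singularity meets these circles. The resulting function $\tilde X_d$ is therefore holomorphic at $u=u_0$.

Take $u-u_0$ small and not real. We evaluate the integrals from the innermost one outwards. Each circle encloses at most two poles, $t_a-mr$ and $t^0_a-mr$. Thus $\tilde Q_a=Q_a+Q^0_a$, where $Q^0_a$ is an operation of the same kind based at $t^0_a$. It follows that $\tilde X-X$ is the sum over $a$ of
\[
\tilde Q_n\cdots\tilde Q_{a+1}\,Q^0_a\,Q_{a-1}\cdots Q_1\,Q^*_{n'}\cdots Q^*_1\,O .
\]
By Lemma \ref{lem:QQ} we can move all the $Q^*$ to the left of $Q^0_a$. Now $Q^0_aQ_{a-1}\cdots Q_1O=0$. Indeed, the contraction with $\eta^*_l$ is a polynomial, so every pole in the $a$-th variable lies in $u+\frac12\Z+r\Z+\varpi\Z$, and the points $t^0_a-mr$ do not. Hence $X_d=\tilde X_d$ is regular at $u_0$.

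Thus $X_d$ is a Laurent polynomial, and its two expansions coincide. A fixed coefficient on either side of the theorem involves finitely many intermediate states. By Lemma \ref{lem:series} it is the sum over $d$ of the corresponding coefficients of $X_d$, provided that all $\re\langle\theta,\alpha_i\rangle$ are sufficiently negative. The coefficients of the two sides therefore agree there, and by continuation for all $\theta$.

Finally, one side contains only finitely many negative powers of $z'/z$, and the other only finitely many positive powers. Both are therefore Laurent polynomials. $\Box$

\end{document}
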